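\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Dw}{\overline{\mathcal{D}}}
\newcommand{\Fw}{\overline{\mathcal{F}}}
\newcommand{\DS}{\mathcal{D}_{\mathcal{S}}}
\newcommand{\DP}{\mathcal{D}_{\mathcal{P}}}

\title{Certifying Recovery from State Distinguishability:\\
Tight Bounds for Variational Quantum Error Correction}
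\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noise-tailored quantum codes can be learned by minimizing the trace distance
that pairs of logical states lose under noise. We determine how much this
distinguishability loss says about the best recovery, for every encoding and
every noise channel. For logical dimension $K$, the optimal worst-case
infidelity lies between $1/2$ and $4(K-1)$ times the worst-case loss. The
optimal average infidelity lies between $1/2$ and $2K$ times the two-design
loss used in training. An explicit code shows that both upper coefficients must
exceed $2K-4$. In particular, the previously stated dimension-independent
guarantee fails for two logical qubits. For one logical qubit, we improve it by
the optimal factor of two. We then show that test states of rank $r$ reduce the
coefficient to $2K/r+2$, which is optimal up to an additive constant. At full
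rank, the dimension-independent guarantee holds for all channels, and the
recovery can be chosen to leave only stochastic logical noise.
\end{abstract}

\section{Introduction}

Quantum error correction (QEC) becomes cheaper when a code is adapted to the
noise it has to withstand and is allowed to correct only
approximately~\cite{leung}. Such codes are hard to design by hand, which has led
to variational methods that learn them~\cite{qvector,cao}. These methods need a
loss function, and the loss is useful only to the extent that a small value
guarantees a good recovery.

Meyer, Mutschler, Maier and Scherer~\cite{meyer} proposed the
\emph{distinguishability loss} for this purpose. Its worst-case version $\Dw$ is
the largest amount of trace distance that two pure logical states lose under
encoding and noise. It does not refer to a decoder, so their variational quantum
error correction (VarQEC) procedure can train the encoder on its own. Their main
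theoretical result relates $\Dw$ to the worst-case fidelity loss $\Fw$ after a
suitable recovery:
\begin{align}
    \label{eq:old}
    \Dw^{\,2} \leq \Fw \leq 1-(1-\Dw)^2 .
\end{align}
Subsequent work builds on this guarantee~\cite{concat,logical}. However, its two
sides differ quadratically, its formal statement restricts the noise, and it
does not cover the two-design average $\DS$ that is actually minimized. We will
also see that it is not valid in general.

\medskip\noindent
\textbf{Main Contributions.}
For $k$ logical qubits and $K=2^k$, we prove the following without any
assumption on the noise:
\renewcommand{\labelenumi}{\Roman{enumi}.}
\begin{enumerate}
    \item The optimal worst-case fidelity loss lies between $\Dw/2$ and
    $4(K-1)\Dw$. The lower bound is attained, and the upper bound is
    asymptotically within a factor of two of the best possible one. For $k=1$,
    the upper bound improves to exactly half of that in \eqref{eq:old}.
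    \item For every two-design $\mathcal{S}$, the optimal average fidelity loss
    lies between $\DS/2$ and $2K\DS$. The training objective is therefore itself
    a certificate.
    \item We introduce a loss $\Dw_r$ based on test states of rank $r$ and bound
    the worst-case fidelity loss by $(2K/r+2)\Dw_r$. At full rank we obtain
    $1-(1-\Dw_K)^2$, with no dependence on the dimension. These bounds also hold
    for the diamond-norm error.
    \item One explicit family of codes shows that the coefficients $2K$ and
    $2K/r+2$ are optimal up to an additive $4$. Its six-qubit member violates
    \eqref{eq:old}.
\end{enumerate}

\noindent
Section~\ref{sec:related} compares these results with earlier work, and
section~\ref{sec:background} fixes notation. Section~\ref{sec:method} defines
the new loss and presents the bounds. Section~\ref{sec:eval} examines their
tightness and applies them to published codes. Open problems and conclusions
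follow in sections~\ref{sec:future} and~\ref{sec:summary}. The appendices
contain the formal statements and all proofs.

\section{Related Work}\label{sec:related}

Three lines of research beyond VarQEC bear on our question. We describe what
each provides and which of its ideas we use.

\medskip\noindent
\textbf{Distinguishability and Correctability.}
Blume-Kohout, Ng, Poulin and Viola~\cite{ips} and Ticozzi and
Viola~\cite{ticozzi} showed that a code is exactly correctable if and only if
the noise preserves $\|p\rho-(1-p)\sigma\|_1$ for all code states and priors.
Our full-rank bound is a robust version of this equivalence. The condition that
$\Dw$ is small was studied by Hayden and Winter~\cite{hw} under the name
\emph{geometry preservation}. They showed that it is dual to the environment
forgetting the input, and that in high dimension it does not imply
correctability. Some dependence on $K$ is thus to be expected. Chaining their
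Theorem~1 with the norm comparison and the information-disturbance theorem
quoted there gives a diamond-norm error $O(K^{1/2}\Dw^{1/8})$. This is
informative for $\Dw\ll K^{-4}$, whereas we obtain $O(K\Dw)$ and show that
$K^{-1}$ is the correct scale. Our rank parameter is modeled on the subspace
dimension in the alpha-bits of Hayden and Penington~\cite{alpha}.

\medskip\noindent
\textbf{From Pairwise to Multiple Hypothesis Testing.}
Cheng and Liu~\cite{chengliu} proved a conjecture of Audenaert and
Mosonyi~\cite{am} by bounding the error in discriminating several states by $8$
times the sum of the pairwise errors. Lee and Lami~\cite{leelami} reduced the
constant to $4$ using a Bures $\chi^2$-divergence, and showed with regular
simplices that $4$ is optimal. One can combine this with decoders built from two
conjugate bases~\cite{renes,mandal}. That route already bounds the
\emph{average} fidelity loss by a multiple of $K\Dw$, with a leading coefficient
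of at least $8K$. We obtain the optimal leading coefficient $2K$, need only the
smaller quantity $\DS$, and also treat worst-case inputs.
Lemma~\ref{lem:union} is an operator inequality that implies the constant $4$
for the optimal measurement and has an extra term that our constants require.
Our two-design proof also passes through a $\chi^2$-divergence, and our extremal
code is a quantum counterpart of the simplex.

\medskip\noindent
\textbf{Conditions for Approximate Recovery.}
The optimal fidelity can be characterized through the
environment~\cite{sw,beny} and approximated by the Petz map~\cite{bk,ng}. These
results use a full description of the channel. Flammia, Haah, Kastoryano and
Kim~\cite{fhkk} proved that an erased region is correctable up to Bures distance
$\sqrt{5\delta/2}$ if every logical unitary can be imitated outside it to
accuracy $\delta$. This is dimension-independent, but a test with error
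$\varepsilon$ imitates a reflection only to accuracy $O(\sqrt\varepsilon)$, so
a square root is lost. We avoid that loss by analyzing a decoder directly. It
adapts the swap isometry known from self-testing~\cite{mys}.
Picozzi~\cite{picozzi} recently proved that the optimal diamond-norm error
equals the optimal worst-case entanglement infidelity. Lemma~\ref{lem:uniform}
is a variant of that argument, and we claim no novelty for this conversion.

\section{Background}\label{sec:background}

All Hilbert spaces are finite-dimensional. We write $\psi=\ket\psi\bra\psi$ for
pure states, $T(\rho,\sigma)=\frac12\|\rho-\sigma\|_1$ for the trace distance,
and $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1^2$ for the fidelity. For
Hermitian $X$, we denote the positive and negative parts by $X_\pm$. With the
convention $\sgn 0=1$, the operator $\sgn X$ is a Hermitian unitary.

\subsection{Encoding, Noise and Recovery}

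An encoding followed by a noise channel $\cN$ defines a channel $\Lambda$ from
the logical space $L=\mathbb{C}^K$ to the physical space $B$. Our bounds hold for
any channel $\Lambda$. A \emph{recovery} is a channel $\cR$ from $B$ to $L$. This
covers the recovery and decoding steps of Ref.~\cite{meyer} with any number of
ancillas. With
$\epsilon_{\cR}(\psi)=1-\bra\psi\cR\circ\Lambda(\psi)\ket\psi$, the optimal
average-case and worst-case fidelity losses are
\begin{align}
    \cF^*=\min_{\cR}\int\epsilon_{\cR}(\psi)\,d\psi,
    \qquad
    \Fw^*=\min_{\cR}\max_\psi\epsilon_{\cR}(\psi),
\end{align}
where $d\psi$ is the Haar measure. A stricter figure of merit is the
\emph{failure probability} $q^*$. It is the smallest $q\in[0,1]$ for which
\begin{align}
    \label{eq:stochastic}
    \cR\circ\Lambda=(1-q)\,\id+q\,\mathcal{M}
\end{align}
holds with some recovery $\cR$ and some channel $\mathcal{M}$. Clearly
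$\cF^*\le\Fw^*\le q^*$. Equation~\eqref{eq:stochastic} also gives
$\frac12\|\cR\circ\Lambda-\id\|_\diamond\le q$, so it protects entanglement with
other code patches.

\subsection{Distinguishability Loss}

Following Ref.~\cite{meyer}, the lost trace distance of two pure states and the
associated losses are
\begin{align}
    \Delta_T(\psi,\phi)&=T(\psi,\phi)-T(\Lambda(\psi),\Lambda(\phi)),\\
    \Dw&=\max_{\psi,\phi}\Delta_T(\psi,\phi),\qquad
    \DS=\E_{\psi,\phi\sim\mathcal{S}}\,\Delta_T(\psi,\phi).
\end{align}
Here $\psi$ and $\phi$ are drawn independently from a two-design $\mathcal{S}$,
i.e.\ a distribution for which $\E\,\psi\otimes\psi$ takes its Haar value.
Examples are the Haar measure itself and the six Pauli eigenstates of a qubit.

\section{Certifying Recovery from Distinguishability}\label{sec:method}

We first extend the loss to mixed test states, then state the bounds, and
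finally describe the recovery behind them.

\subsection{Distinguishability Loss of Higher Rank}

For a Hermitian operator $X$ on $L$, let
\begin{align}
    \ell(X)=\|X\|_1-\|\Lambda(X)\|_1\ge0 .
\end{align}
In this notation, $\Delta_T(\psi,\phi)=\frac12\ell(\psi-\phi)$.

\begin{definition}[Rank-$r$ distinguishability loss]
For $r\in\{1,2,4,\dots,K\}$, let
\begin{align}
    \Dw_r=\max\{\ell(X):X=X^\dagger,\ \|X\|_1=1,\ \rank X_\pm\le r\}.
\end{align}
\end{definition}

\noindent
Writing $X=p\rho-(1-p)\sigma$ shows that $\Dw_r/2$ is the largest error
probability of the optimal test between two initially orthogonal states of rank
at most $r$, with any prior. The loss is nondecreasing in $r$. At rank one it
differs from $\Dw$ only by allowing unequal priors, and $\Dw\le\Dw_1\le2\Dw$ by
Lemma~\ref{lem:basic}.

\subsection{Guarantees for Fidelity after Recovery}

The following statement collects
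Theorems~\ref{thm:lower}--\ref{thm:sharp} of the appendices.

\begin{theorem*}[Bounds on fidelity loss, summary]
For every encoding, noise channel, two-design $\mathcal{S}$ and rank $r$,
\begin{align}
    \tfrac12\Dw&\le\Fw^*\le q^*\le4(K-1)\,\Dw, \label{eq:main_pure}\\
    \tfrac12\DS&\le\cF^*\le2K\,\DS, \label{eq:main_design}\\
    \tfrac12\Dw_r&\le\Fw^*\le q^*\le(2K/r+2)\,\Dw_r, \label{eq:main_rank}\\
    \tfrac12\Dw_K&\le\Fw^*\le q^*\le1-(1-\Dw_K)^2. \label{eq:main_full}
\end{align}
The upper coefficients in \eqref{eq:main_pure} and \eqref{eq:main_design} cannot
be lowered to $2K-4$, nor that in \eqref{eq:main_rank} to $2K/r-4$. For one
logical qubit, moreover,
\begin{align}
    \label{eq:main_qubit}
    \Fw^*\le\Dw-\tfrac12\Dw^{\,2}\qquad\text{and}\qquad\Fw^*\le3\DS .
\end{align}
\end{theorem*}

For fixed $k$, the distinguishability loss thus determines the optimal fidelity
loss up to a constant factor. For $k=1$ we obtain $\DS\le\Dw\le6\DS$, which makes
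precise the approximate proportionality observed in Ref.~\cite{meyer}. As $k$
grows, each additional logical qubit weakens the guarantee by a factor of about
two, and each doubling of the test rank wins that factor back. At full rank, the
upper bound takes the form of \eqref{eq:old}.

Equation~\eqref{eq:main_design} requires an exact two-design. The sixteen
two-qubit states listed in Ref.~\cite{meyer} do not form one, since their
projectors span only ten of the sixteen operator dimensions. The twenty states of
five mutually unbiased bases can be used instead.

\subsection{Constructing Recovery Operations}

Suppose first that the reduced logical state $\rho$ is known. We divide its
eigenvectors into $m=K/r$ blocks of size $r$. The recovery coherently identifies
the block, using the optimal tests between pairs of blocks. It then swaps the
contents of that block into a fresh register, using optimal tests in place of
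logical Pauli operators. The first step reduces the overlap with the ideal output
by at most $(m-1)\Dw_r$, and the second by at most $2\Dw_r$. A triangle inequality
would add a cross term of order $\sqrt m\,\Dw_r$, which
Lemma~\ref{lem:union} lets us avoid. A minimax argument finally removes the
dependence on $\rho$.

For $r=K$ and $\rho=I/K$, the construction suggests a training objective. Summing
over the $K^2$ logical Pauli strings, define the \emph{Pauli loss}
\begin{align}
    \DP=\frac1{K^2}\sum_P\ell(P/K).
\end{align}
The term $P=I$ vanishes. Every other term is the trace distance lost by the two
states $(I\pm P)/K$. Corollary~\ref{cor:pauli} shows that
\begin{align}
    \label{eq:pauli}
    \frac K{K+1}\DP\le\cF^*\le\frac{2K}{K+1}\DP .
\end{align}
All terms lie in $[0,1]$. By Hoeffding's inequality,
$\lceil\ln(2/\beta)/(2\alpha^2)\rceil$ random Pauli strings estimate $\DP$ to
additive accuracy $\alpha$ with probability at least $1-\beta$. Neither this
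number nor the factor of two in \eqref{eq:pauli} grows with $k$.

\section{Analytical Evaluations}\label{sec:eval}

\subsection{Tightness of the Bounds}

Theorem~\ref{thm:sharp} gives a $((3k,2^k))$ code for which erasure of the last
$k$ qubits yields
\begin{align}
    \Dw=\frac{K-1-\sqrt{K(K-2)}}{K^2-1},\qquad
    \cF^*\ge\frac1{K(K+1)}.
\end{align}
The ratio of the second expression to the first exceeds $2K-4$. For $k=2$ we find
$\Dw=(3-2\sqrt2)/15$. The upper bound in \eqref{eq:old} then promises a fidelity
loss below $0.023$, while every recovery loses at least $0.05$.

This noise channel satisfies the hypothesis of the formal Theorem~1 of
Ref.~\cite{meyer}, as we check in appendix~\ref{app:sharp}. That hypothesis
involves a maximum over all physical states, but the proof applies it with the
maximum restricted to code states. The lower bound in \eqref{eq:old} also needs a
restriction, since a completely depolarized qubit has $\Dw=1$ and $\Fw^*=1/2$.
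For $\Dw\le1/2$ it follows from our stronger bound $\Dw/2$.

\subsection{Consequences for Published Codes}

For a single logical qubit, our results strengthen the case for VarQEC.
Table~\ref{tab:codes} inserts losses reported in Ref.~\cite{meyer} into
\eqref{eq:main_pure} and \eqref{eq:main_qubit}. Up to the accuracy of those
numerical estimates, the three trained recoveries lie within $0.002$ of our lower
bound. No deeper circuit or additional ancilla could improve them by more than
that. The earlier intervals do not allow this conclusion.

\begin{table}[ht]
    \centering
    \begin{tabular}{l|cc|cc}
        noise & reported $\Dw$ & reported $\Fw$ & interval \eqref{eq:old}
        & new interval\\
        \hline
        symmetric depolarizing & $0.106$ & $0.053$ & $[0.011,0.201]$
        & $[0.053,0.101]$\\
        asymmetric depolarizing & $0.091$ & $0.047$ & $[0.008,0.174]$
        & $[0.045,0.087]$\\
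        thermal relaxation & $0.036$ & $0.019$ & $[0.001,0.071]$
        & $[0.018,0.036]$
    \end{tabular}
    \caption{\label{tab:codes}Bounds on the optimal worst-case fidelity loss of
    the best $((5,2))$ codes of Ref.~\cite{meyer}. The reported values are quoted
    from that work, and the new intervals are rounded outwards. We performed no
    simulations.}
\end{table}

\section{Discussion of Future Extensions}\label{sec:future}

Our results leave three questions open.
\renewcommand{\labelenumi}{\roman{enumi}.}
\begin{enumerate}
    \item The leading coefficients in \eqref{eq:main_design} and
    \eqref{eq:main_rank} are optimal. For the equal-prior loss in
    \eqref{eq:main_pure} and $k\ge2$, we only locate the optimal coefficient
    between $2K-4$ and $4K-4$.
    \item The best recovery in \eqref{eq:stochastic} solves a semidefinite
    program. We assume that it is implemented without noise, and we do not bound
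    its circuit depth.
    \item The Pauli loss needs few trace distances, but evaluating one of them by
    density-matrix simulation is still exponential in the number of physical
    qubits. How well this loss trains in practice remains to be tested.
\end{enumerate}

\section{Summary and Conclusion}\label{sec:summary}

The optimal recovery error is bounded linearly from both sides by the
distinguishability loss, for arbitrary noise and also for the two-design loss
used in training. The price of testing only states of rank $r$ is a factor
$2K/r+O(1)$. Pure test states are therefore well suited to patches with few
logical qubits. For larger patches, mixed test states give a guarantee that does
not deteriorate with the size of the code.

\appendix

\section{Preliminaries}\label{app:prelim}

Fix an isometry $V:L\to B\otimes E$ with $\Lambda(X)=\Tr_EVXV^\dagger$, and let
$\Lambda^c(X)=\Tr_BVXV^\dagger$. We omit identity factors where no confusion can
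arise. On $\mathbb{C}^d\otimes\mathbb{C}^d$, let
$\ket\Phi=d^{-1/2}\sum_j\ket{j,j}$. If $d$ is a power of two, the vectors
$\ket P=(P\otimes I)\ket\Phi$ for the $d^2$ Hermitian Pauli strings $P$ form an
orthonormal basis. For $d=1$, the only Pauli string is the number $1$.

For a channel $\cT$ on $L$ with Kraus operators $M_j$, the entanglement fidelity
$F_e$ and the average fidelity loss $\cF$ satisfy~\cite{nielsen}
\begin{align}
    \label{eq:fe}
    F_e=\bra\Phi(\id\otimes\cT)(\Phi)\ket\Phi
    =\sum_j\frac{|\Tr M_j|^2}{K^2}=\sum_P\frac{\Tr P\,\cT(P)}{K^3},
    \qquad \cF=\frac K{K+1}(1-F_e).
\end{align}
We also use Uhlmann's theorem~\cite{watrous} and the theorem of Fuchs and
Caves~\cite{fc}. The latter states that for any two states there is an
orthonormal basis in which the outcome distributions $u,v$ satisfy
$\sum_j\sqrt{u_jv_j}=\sqrt F$.

\begin{lemma}\label{lem:basic}
(a) For pure states $\psi,\phi$ with $t=T(\psi,\phi)$, there are orthogonal pure
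states $e,f$ with $\psi-\phi=t(e-f)$ and
$\Delta_T(\psi,\phi)=t\,\Delta_T(e,f)$.

(b) For orthogonal pure states $e,f$ and $p\ge p'\ge0$, we have
$\ell(pe-p'f)\le2p\,\Dw$.

\noindent In particular, $\Dw$ is attained by an orthogonal pair, and
$\Dw\le\Dw_1\le2\Dw$.
\end{lemma}
\begin{proof}
The operator $\psi-\phi$ is traceless, has rank at most two, and has trace norm
$2t$. This and the homogeneity of $\ell$ give (a). For (b), the triangle
inequality yields
\begin{align*}
    \|\Lambda(pe-p'f)\|_1\ge p\|\Lambda(e-f)\|_1-(p-p')\ge p+p'-2p\,\Dw .
\end{align*}
Subtracting this from $\|pe-p'f\|_1=p+p'$ completes the proof.
\end{proof}

\section{Bounds on the Worst-Case Fidelity Loss}\label{app:worst}

\subsection{Lower Bound}

\begin{theorem}[Lower bound on fidelity loss]\label{thm:lower}
Every channel $\Lambda$ satisfies
$2\Fw^*\ge\Dw_K\ge\Dw_r\ge\Dw$. For every $K$, all these inequalities are
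equalities for some channel with any prescribed value of $\Dw$ in $[0,1]$.
\end{theorem}
\begin{proof}
Let $\cR$ be any recovery, let $X=\sum_ax_ae_a$ be a spectral decomposition, and
put $S=\sgn X$. Measuring $S$ on $\cR\circ\Lambda(e_a)$ returns $\sgn x_a$ with
probability at least $1-\epsilon_\cR(e_a)$. Hence
$\|\Lambda(X)\|_1\ge\Tr S\,\cR\circ\Lambda(X)\ge
\sum_a|x_a|(1-2\epsilon_\cR(e_a))$, that is,
\begin{align}
    \label{eq:lower_pointwise}
    \ell(X)\le2\sum_a|x_a|\,\epsilon_\cR(e_a).
\end{align}
This proves $\Dw_K\le2\Fw^*$. For equality, let $\Lambda$ apply a phase flip to
the first logical qubit with probability $p\le1/2$. The pair
$\ket\pm\ket{0\cdots0}$ gives $\Dw\ge2p$, and the trivial recovery gives
$\Fw^*\le p$.
\end{proof}

\subsection{Upper Bound}

\begin{theorem}[Upper bound on failure probability]\label{thm:upper}
Every channel $\Lambda$ satisfies
\begin{align*}
    q^*\le4(K-1)\Dw,\qquad q^*\le(2K/r+2)\Dw_r,\qquad q^*\le1-(1-\Dw_K)^2 .
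\end{align*}
\end{theorem}

The proof uses three lemmas. The first merges pairwise tests into a single
measurement. The projector $\Pi_{ba}$ below is the outcome ``$b$'' of a test
between $a$ and $b$.

\begin{lemma}[Merging pairwise tests]\label{lem:union}
For $a\ne b$ in $\{1,\dots,m\}$, let $\Pi_{ab}$ be projectors on $B$ with
$\Pi_{ab}+\Pi_{ba}=I$. Then there are operators $W_a$ on $B$ with
$\sum_aW_a^\dagger W_a\le I$ such that each $C_a=I-W_a$ satisfies
\begin{align}
    \label{eq:union}
    C_a+C_a^\dagger+C_a^\dagger C_a\le4\sum_{b\ne a}\Pi_{ba}.
\end{align}
For $m=1$, one can take $W_1=I$.
\end{lemma}
\begin{proof}
Define $J=\sum_a\ket a\otimes I$, which maps $B$ to $\mathbb{C}^m\otimes B$, and
\begin{align*}
    G=\sum_{a\ne b}\ket b\bra a\otimes\Pi_{ba},\qquad H=I+G^\dagger .
\end{align*}
The assumption gives $JJ^\dagger=I+G+G^\dagger$. Therefore
\begin{align*}
    H+H^\dagger=I+JJ^\dagger\ge I,\qquad
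    HH^\dagger=JJ^\dagger+G^\dagger G\ge JJ^\dagger .
\end{align*}
By the first relation $H$ is invertible, and by the second $H^{-1}J$ is a
contraction. We define $W_a$ by $H^{-1}J=\sum_a\ket a\otimes W_a$, so that
$\sum_aW_a^\dagger W_a\le I$.

Fix $a$ and a vector $v\in B$. Put $u=\ket a\otimes v$, $w=Gu$ and
$y=H^{-1}Jv-u$. The $a$th block of $w$ is zero, and the $a$th block of $y$ is
$-C_av$. From $Jv=JJ^\dagger u=Hu+w$ we get $Hy=w$. This has two consequences.
First, $0=\langle u,Hy\rangle=\langle u,y\rangle+\langle w,y\rangle$, so
$\langle w,y\rangle=\langle v,C_av\rangle$. Second,
$\|y\|^2\le\langle y,(H+H^\dagger)y\rangle=2\re\langle w,y\rangle$. Since $C_av$
is the $a$th block of $2w-y$, we conclude that
\begin{align*}
    \|C_av\|^2\le\|2w-y\|^2
    =4\|w\|^2-4\re\langle w,y\rangle+\|y\|^2
    \le4\|w\|^2-2\re\langle v,C_av\rangle .
\end{align*}
As $\|w\|^2=\sum_{b\ne a}\langle v,\Pi_{ba}v\rangle$, this is \eqref{eq:union}.
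\end{proof}

Call an operator $M$ on $L$ \emph{attainable} if
$\cR\circ\Lambda-M(\cdot)M^\dagger$ is completely positive for some recovery
$\cR$. The next lemma constructs such an operator for a given logical state.

\begin{lemma}[Block recovery]\label{lem:block}
Let $L=\mathbb{C}^m\otimes\mathbb{C}^r$ and
$\rho=\sum_ap_a\ket a\bra a\otimes\rho_a$, with probabilities $p_a$ and states
$\rho_a$. For Pauli strings $P$ on $\mathbb{C}^r$, define
\begin{align*}
    X_{ab}&=p_a\ket a\bra a\otimes\rho_a-p_b\ket b\bra b\otimes\rho_b,\\
    Y_{a,P}&=\tfrac12\left(\ket a\bra1\otimes\rho_aP
    +\ket1\bra a\otimes P\rho_a\right).
\end{align*}
Then $\|Y_{a,P}\|_1=1$ and $\rank(Y_{a,P})_\pm\le r$, and there is an attainable
$M$ with
\begin{align}
    \label{eq:block}
    1-\re\Tr\rho M\le\sum_{a<b}\ell(X_{ab})
    +\frac2{r^2}\sum_{a,P}p_a\,\ell(Y_{a,P}).
\end{align}
For $m=1$, this $M$ satisfies $1-\re\Tr\rho M=K^{-2}\sum_P\ell(Y_{1,P})$.
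\end{lemma}
\begin{proof}
For $a\ne1$, the nonzero eigenvalues of $Y_{a,P}$ are $\pm\frac12$ times the
nonzero singular values of $\rho_aP$, which are the nonzero eigenvalues of
$\rho_a$. For $a=1$, we have
$\frac12(\rho_1P+P\rho_1)=P_+\rho_1P_+-P_-\rho_1P_-$ with $P_\pm=(I\pm P)/2$.
In both cases the claims on norm and rank follow.

\emph{The recovery.}
Let $\sigma_a=\Lambda(\ket a\bra a\otimes\rho_a)$. For $a<b$, let $\Pi_{ab}$
project onto the support of $\Lambda(X_{ab})_+$, and let $\Pi_{ba}=I-\Pi_{ab}$.
Then
\begin{align}
    \label{eq:helstrom}
    p_a\Tr\sigma_a\Pi_{ba}+p_b\Tr\sigma_b\Pi_{ab}
    =p_a-\Tr\Lambda(X_{ab})_+=\tfrac12\ell(X_{ab}).
\end{align}
Take $W_a$ from Lemma~\ref{lem:union}, put $O_{a,P}=\sgn\Lambda(Y_{a,P})$, and set
\begin{align}
    \label{eq:decoder}
    W=\frac1r\sum_{a,P}\ket a\otimes\ket P\otimes O_{a,P}W_a .
\end{align}
This maps $B$ to
$(\mathbb{C}^m\otimes\mathbb{C}^r)\otimes(\mathbb{C}^r\otimes B)=:L\otimes A$,
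and $W^\dagger W=\sum_aW_a^\dagger W_a\le I$. Thus
$\cR(\cdot)=\Tr_AW(\cdot)W^\dagger+\Tr[(I-W^\dagger W)(\cdot)]\,I/K$ is a
recovery. Consider the unit vector
$\ket\xi=r^{-1/2}\sum_j\ket j\otimes V\ket{1,j}$ in $A\otimes E$. Evaluating the
trace over $A\otimes E$ in a basis that contains $\ket\xi$ shows that
\begin{align*}
    M=(I_L\otimes\bra\xi)\,WV
    =\frac1{r^2}\sum_{a,P}(\ket a\bra1\otimes P)\,V^\dagger O_{a,P}W_aV
\end{align*}
is attainable. Here we used $\langle i,j|P\rangle=P_{ij}/\sqrt r$.

\emph{The overlap.}
The operators
\begin{align*}
    x_a=V(\ket a\otimes\sqrt{\rho_a}),\qquad
    z_{a,P}=O_{a,P}V(\ket1\otimes P\sqrt{\rho_a})
\end{align*}
are unit vectors for the Hilbert--Schmidt inner product. By cyclicity of the
trace,
\begin{align*}
    \Tr\rho M&=\frac1{r^2}\sum_{a,P}p_a\langle z_{a,P},W_ax_a\rangle,\\
    \re\langle z_{a,P},x_a\rangle&=\Tr O_{a,P}\Lambda(Y_{a,P})=1-\ell(Y_{a,P}).
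\end{align*}
For $m=1$ we have $W_1=I$, and the claim follows. In general, fix $a$ and $P$,
drop the indices, and write $\ell=\ell(Y_{a,P})$, so that $\|z-x\|^2=2\ell$. Then
\begin{align*}
    1-\re\langle z,(I-C)x\rangle
    &=\ell+\re\langle x,Cx\rangle+\re\langle z-x,Cx\rangle\\
    &\le\ell+\re\langle x,Cx\rangle+\tfrac12\|Cx\|^2+\tfrac12\|z-x\|^2\\
    &\le2\ell+2\sum_{b\ne a}\Tr\sigma_a\Pi_{ba},
\end{align*}
where the last step is \eqref{eq:union}. Multiplying by $p_a/r^2$, summing, and
using \eqref{eq:helstrom} gives \eqref{eq:block}.
\end{proof}

The last lemma passes from a known state to all states. It follows
Ref.~\cite{picozzi}, with a final contraction in place of the final unitary used
there.

\begin{lemma}\label{lem:uniform}
Let $\mu\ge0$. If for every state $\rho$ some attainable $M$ has
$\re\Tr\rho M\ge\mu$, then $q^*\le1-\mu^2$.
\end{lemma}
\begin{proof}
We may assume $\mu>0$. The attainable operators form a compact set, because the
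recoveries do. This set is also convex. Indeed, for $M=sM_1+(1-s)M_2$ with
$s\in[0,1]$, we can mix the two recoveries and use
\begin{align*}
    sM_1XM_1^\dagger+(1-s)M_2XM_2^\dagger-MXM^\dagger
    =s(1-s)(M_1-M_2)X(M_1-M_2)^\dagger .
\end{align*}
The minimax theorem for the bilinear function $\re\Tr\rho M$ now gives a single
attainable $M$ with $(M+M^\dagger)/2\ge\mu I$. Then $\|Mv\|\ge\mu\|v\|$ for all
$v$, so $\mu M^{-1}$ is a contraction and hence a Kraus operator of some channel
on $L$. Appending that channel to the recovery shows that $\mu I$ is attainable.
For the resulting $\cR$, the map $\cR\circ\Lambda-\mu^2\id$ is completely
positive and multiplies traces by $1-\mu^2$. This is \eqref{eq:stochastic} with
$q=1-\mu^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Any state $\rho$ has the form required in Lemma~\ref{lem:block}, once we identify
an eigenbasis with the product basis of $\mathbb{C}^m\otimes\mathbb{C}^r$, where
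$m=K/r$. Suppose that we obtain $1-\re\Tr\rho M\le\eta$ for every $\rho$. If
$\eta\le1$, Lemma~\ref{lem:uniform} gives $q^*\le1-(1-\eta)^2\le2\eta$. If
$\eta>1$, then $q^*\le2\eta$ is trivial.

For $m=1$, the last statement of Lemma~\ref{lem:block} allows $\eta=\Dw_K\le1$.
For general $m$, we have $\ell(X_{ab})\le(p_a+p_b)\Dw_r$ and
$\ell(Y_{a,P})\le\Dw_r$. Since $\sum_{a<b}(p_a+p_b)=m-1$,
equation~\eqref{eq:block} allows $\eta=(m+1)\Dw_r$.

For the bound in terms of $\Dw$, take $r=1$ and order the eigenvalues as
$p_1\ge\dots\ge p_K$. Lemma~\ref{lem:basic} gives $\ell(X_{ab})\le2p_a\Dw$ for
$a<b$. The operator $Y_{1,1}$ is positive, so $\ell(Y_{1,1})=0$. For $a\ge2$, the
operator $Y_{a,1}$ is half the difference of the pure states
$(\ket1\pm\ket a)/\sqrt2$, so $\ell(Y_{a,1})\le\Dw$. The right side of
\eqref{eq:block} is therefore at most
\begin{align*}
    2\Dw\Big(\sum_a(K-a)p_a+\sum_{a\ge2}p_a\Big)\le2(K-1)\Dw ,
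\end{align*}
which allows $\eta=2(K-1)\Dw$.
\end{proof}

\section{Bounds from Averaged Losses}\label{app:average}

\subsection{Pauli Loss}

\begin{corollary}\label{cor:pauli}
Every channel $\Lambda$ satisfies \eqref{eq:pauli}. A recovery that achieves the
upper bound applies the isometry $W=K^{-1}\sum_P\ket P\otimes\sgn\Lambda(P)$ and
keeps the first $k$ qubits.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:block} with $m=1$ and $\rho=I/K$. Then $Y_{1,P}=P/K$,
equation~\eqref{eq:decoder} is the stated isometry, and $\re\Tr M/K=1-\DP$. By
\eqref{eq:fe}, this recovery has $F_e\ge(1-\DP)^2\ge1-2\DP$. Conversely,
\eqref{eq:fe} gives $F_e\le K^{-3}\sum_P\|\Lambda(P)\|_1=1-\DP$ for every
recovery.
\end{proof}

\subsection{Two-Design Loss}

\begin{theorem}[Two-design certificate]\label{thm:design}
Every channel $\Lambda$ and every two-design $\mathcal{S}$ satisfy
$\frac12\DS\le\cF^*\le2K\DS$.
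\end{theorem}
\begin{proof}
For a pair of pure states, write $X=\psi-\phi$, $c=\langle\phi|\psi\rangle$ and
$t=T(\psi,\phi)=\sqrt{1-|c|^2}$. We prove the upper bound in three steps and then
turn to the lower bound.

\emph{One pair.}
Let $O=\sgn\Lambda(X)$ and $D=t\,OV-VX$. We have
$\|X\ket\psi\|=\|X\ket\phi\|=t$ and $(\psi+\phi)X+X(\psi+\phi)=2X$. Hence
\begin{align}
    \label{eq:residual}
    \|D\ket\psi\|^2+\|D\ket\phi\|^2=4t^2-2t\Tr O\Lambda(X)
    =4t\,\Delta_T(\psi,\phi)\le4\Delta_T(\psi,\phi).
\end{align}
Let $Y$ be any operator on $E$, and put $\Gamma=V^\dagger YV$. Since $O$ and $Y$
commute, $\Gamma X-X\Gamma=D^\dagger YV-V^\dagger YD$. We take the matrix element
between $\bra\phi$ and $\ket\psi$, using $X\ket\psi=\ket\psi-c\ket\phi$ and
$\bra\phi X=c\bra\psi-\bra\phi$. The Cauchy--Schwarz inequality and
\eqref{eq:residual} give
\begin{align}
    \label{eq:pair}
    \big|2\bra\phi\Gamma\ket\psi-c\bra\psi\Gamma\ket\psi
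    -c\bra\phi\Gamma\ket\phi\big|^2
    \le4\Delta_T(\psi,\phi)
    \big(\|YV\ket\psi\|^2+\|Y^\dagger V\ket\phi\|^2\big).
\end{align}

\emph{Averaging.}
Let $R=\mathbb{C}^K$ be a reference system, and let a bar denote complex
conjugation. Consider the following states on $R\otimes E$:
\begin{align*}
    \omega=(\id\otimes\Lambda^c)(\Phi),\qquad
    \tau=\frac IK\otimes\Lambda^c\Big(\frac IK\Big),\qquad
    \kappa=\E\,\bar\psi\otimes\Lambda^c(\psi)=\frac{\omega+K\tau}{K+1}.
\end{align*}
The last equality is the two-design identity
$\E\,\bar\psi\otimes\psi=(I+K\Phi)/(K(K+1))$. For Hermitian $Z$ on $R\otimes E$,
choose $Y=(\bra{\bar\phi}\otimes I)Z(\ket{\bar\psi}\otimes I)$. Independence,
$\E\,\bar\psi=I/K$ and $\E\,\ket{\bar\psi}\otimes\ket\psi=\ket\Phi/\sqrt K$ yield
\begin{align*}
    \E\,\bra\phi\Gamma\ket\psi&=\tfrac1K\Tr\omega Z,\\
    \E\,c\bra\psi\Gamma\ket\psi=\E\,c\bra\phi\Gamma\ket\phi&=\tfrac1K\Tr\kappa Z,\\
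    \E\,\|YV\ket\psi\|^2=\E\,\|Y^\dagger V\ket\phi\|^2&=\tfrac1K\Tr\kappa Z^2 .
\end{align*}
For the last two lines, note that $c=\langle\bar\psi|\bar\phi\rangle$. Thus
$\E_\phi\,cY=\bra{\bar\psi}Z\ket{\bar\psi}/K$ and
$\E_\phi\,Y^\dagger Y=\bra{\bar\psi}Z^2\ket{\bar\psi}/K$, and the averages of $cY$
and $YY^\dagger$ over $\psi$ are analogous. We average the square root of
\eqref{eq:pair} and apply Cauchy--Schwarz again to obtain
\begin{align}
    \label{eq:chi}
    \big(\Tr(\omega-\kappa)Z\big)^2\le2K\DS\,\Tr\kappa Z^2 .
\end{align}

\emph{Decoupling.}
Take a basis $\{\ket j\}$ of $R\otimes E$ in which the outcome distributions $u$
of $\omega$ and $v$ of $\tau$ satisfy
$\sum_j\sqrt{u_jv_j}=\sqrt{F(\omega,\tau)}$. The distribution of $\kappa$ is
$w=(u+Kv)/(K+1)$. We omit outcomes with $w_j=0$, for which $u_j=v_j=0$. For
$Z=\sum_j(u_j/w_j-1)\ket j\bra j$, both traces in \eqref{eq:chi} equal
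$\sum_j(u_j-w_j)^2/w_j$. Therefore
\begin{align*}
    2K\DS&\ge\sum_j\frac{(u_j-w_j)^2}{w_j}
    =\frac K{K+1}\sum_j\frac{(u_j-v_j)^2}{v_j+u_j/K}\\
    &\ge\frac K{K+1}\sum_j(\sqrt{u_j}-\sqrt{v_j})^2
    \ge\frac K{K+1}\big(1-F(\omega,\tau)\big),
\end{align*}
where the last step is $2(1-\sqrt F)\ge1-F$. We finish with the usual decoupling
argument~\cite{sw}. The vector $(I\otimes V)\ket\Phi$ purifies $\omega$. A vector
of the form $\ket\Phi_{RL}\otimes\ket\xi_{AE}$, with $A$ large enough, purifies
$\tau$. Uhlmann's theorem gives an isometry from $B$ to $L\otimes A$ after which
their squared overlap is $F(\omega,\tau)$. Discarding $A$ yields a recovery with
$F_e\ge F(\omega,\tau)$, and \eqref{eq:fe} gives $\cF^*\le2K\DS$.

\emph{Lower bound.}
Let $\cT=\cR\circ\Lambda$ have average fidelity loss $\cF$. The two-design
property gives $\E\,t^2=1-1/K$, $\E\Tr\psi\,\cT(\psi)=1-\cF$ and
$\E\Tr\psi\,\cT(\phi)=1/K$. Thus
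\begin{align}
    \label{eq:second_moment}
    \E\big[t^2-\tfrac12\Tr X\,\cT(X)\big]=\cF .
\end{align}
Since $\Tr X\,\cT(X)\le t\|\Lambda(X)\|_1$, this implies $\E\,t\Delta_T\le\cF$.
For any orthonormal basis $\{\ket{e_a}\}$ and any operator $M$, we have
$|\Tr M|^2\le K\sum_a|\bra{e_a}M\ket{e_a}|^2$. With \eqref{eq:fe}, this gives
$\sum_a\epsilon_\cR(e_a)\le K(1-F_e)=(K+1)\cF$. Hence $\Dw\le(K+1)\cF$ by
\eqref{eq:lower_pointwise}. Finally, Lemma~\ref{lem:basic} gives
$(1-t)\Delta_T\le t(1-t)\Dw\le\frac12(1-t^2)\Dw$. Altogether,
\begin{align*}
    \DS=\E\,t\Delta_T+\E\,(1-t)\Delta_T\le\cF+\frac{K+1}{2K}\cF\le2\cF ,
\end{align*}
and we minimize over $\cR$.
\end{proof}

\subsection{One Logical Qubit}

The Petz recovery is $\cR(Y)=\Lambda^\dagger(\sigma^{-1/2}Y\sigma^{-1/2})$ with
$\sigma=\Lambda(I)$, extended arbitrarily outside the support of $\sigma$. The
H\"older step below is the binary case of the estimate of Barnum and
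Knill~\cite{bk}.

\begin{theorem}[Single-qubit bound]\label{thm:qubit}
For $K=2$, the worst-case fidelity loss of the Petz recovery is at most
$\Dw-\frac12\Dw^{\,2}$, and at most $3\DS$ for every two-design $\mathcal{S}$. No
bound $\Fw^*\le c\,\Dw$ with $c<1$ holds for all channels.
\end{theorem}
\begin{proof}
The channel $\cT=\cR\circ\Lambda$ is unital and self-adjoint. For orthogonal pure
states $e,f$, put $S=e-f$ and $\delta=\Delta_T(e,f)$. H\"older's inequality and
$\Tr\sigma=2$ give
\begin{align*}
    \Tr S\,\cT(S)=\|\sigma^{-1/4}\Lambda(S)\sigma^{-1/4}\|_2^2
    \ge\frac{\|\Lambda(S)\|_1^2}{\Tr\sigma}=2(1-\delta)^2 .
\end{align*}
Since $e=(I+S)/2$, we get
$\epsilon_\cR(e)=\frac12-\frac14\Tr S\,\cT(S)\le\delta-\frac12\delta^2$. The right
side is increasing on $[0,1]$, which proves the first bound.

For $X=\psi-\phi=tS$, it follows that
$\Delta_T(\psi,\phi)=t\delta\ge t^2\epsilon_\cR(e)
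=\frac12[t^2-\frac12\Tr X\,\cT(X)]$. By \eqref{eq:second_moment}, the average loss
of $\cT$ obeys $\cF\le2\DS$. The Bloch matrix of $\cT$ is symmetric, so in a
suitable basis $\cT$ is a Pauli channel with error probabilities $p_X,p_Y,p_Z$.
Its worst-case loss is at most $p_X+p_Y+p_Z=\frac32\cF\le3\DS$.

Finally, let $\Lambda$ be amplitude damping with parameter $\gamma$. It contracts
the Bloch axes by $\sqrt{1-\gamma}$, $\sqrt{1-\gamma}$ and $1-\gamma$, so
$\Dw=\gamma$. From $\Lambda(\ket1\bra1)\ge\gamma\Lambda(\ket0\bra0)$ we get
$\epsilon_\cR(\ket1)\ge\gamma(1-\epsilon_\cR(\ket0))$ for every recovery. Hence
$\Fw^*\ge\gamma/(1+\gamma)$, and $\gamma\to0$ proves the last claim.
\end{proof}

\section{An Extremal Family of Codes}\label{app:sharp}

Encode $k$ logical qubits into $2k+k$ physical qubits by the isometry
\begin{align}
    \label{eq:code}
    \ket\psi\mapsto\frac1{\sqrt{K^2-1}}\sum_{P\ne I}\ket P\otimes P\ket\psi ,
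\end{align}
and let $\cN$ replace the last $k$ qubits by a fixed state.

\begin{theorem}[Optimality of the coefficients]\label{thm:sharp}
Let $m=K/r\ge2$ and $g_m=m-1+\sqrt{m(m-2)}$. The code \eqref{eq:code} satisfies
\begin{align}
    \Dw_r=\frac1{(K^2-1)\,g_m},\qquad\Dw=\Dw_1,\qquad\cF^*\ge\frac1{K(K+1)} .
\end{align}
In particular, $\Fw^*\ge\cF^*>(2K/r-4)\Dw_r$ and
$\cF^*>(2K-4)\Dw\ge(2K-4)\DS$.
\end{theorem}
\begin{proof}
Let $Q=I-\Phi$ on the first $2k$ qubits. Since
$\bra P(X\otimes I)\ket{P'}=\Tr(PXP')/K$, we have, up to the fixed state,
\begin{align*}
    \Lambda(X)=\frac K{K^2-1}\,Q(X\otimes I)Q .
\end{align*}

\emph{Distinguishability loss.}
The function $X\mapsto\|\Lambda(X)\|_1$ is convex and even. It is invariant under
unitary conjugation, because $Q$ commutes with every $U\otimes\bar U$. Let $X$ be
feasible for $\Dw_r$. Choose mutually orthogonal projectors $Q_\pm$ of rank $r$
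whose ranges contain the supports of $X_\pm$. Averaging over unitaries on these
ranges turns $X$ into $(pQ_+-(1-p)Q_-)/r$ for some $p\in[0,1]$. Exchanging the
ranges and changing the sign replaces $p$ by $1-p$. By convexity, the minimum of
$\|\Lambda(X)\|_1$ is therefore attained at $X_0=(Q_+-Q_-)/(2r)$. For $r=1$ this
also shows $\Dw=\Dw_1$.

Put $S=(Q_+-Q_-)\otimes I$ and $Q_0=I-Q_+-Q_-$. The span of the three vectors
$(Q_i\otimes I)\ket\Phi$ contains $\ket\Phi$ and is invariant under $S$ and $Q$.
On it, $S$ has the simple eigenvalues $1$, $-1$ and, if $m>2$, also $0$. On its
orthogonal complement $QSQ=S$, which contributes $2rK-2$ to the trace norm. On the
span, $QSQ$ has rank at most two. Since $\bra\Phi S\ket\Phi=0$ and
$\bra\Phi S^2\ket\Phi=2/m$, it is traceless there and its square has trace
$2-4/m$. It thus contributes $2\sqrt{1-2/m}$. Hence
\begin{align*}
    \Dw_r=1-\frac K{K^2-1}\cdot\frac{2rK-2+2\sqrt{1-2/m}}{2r}
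    =\frac{m-1-\sqrt{m(m-2)}}{K^2-1}=\frac1{(K^2-1)\,g_m}.
\end{align*}

\emph{Fidelity loss.}
Encode one half of $\ket\Phi$, call the other half $R$, and call the erased qubits
$E$. As $P=I$ is absent from \eqref{eq:code}, the global state is supported on the
range of $I-\Phi_{RE}$. A recovery acts on neither $R$ nor $E$, so this remains
true after it has produced its output $L$. Using
$\Phi_{RL}\Phi_{RE}\Phi_{RL}=\Phi_{RL}/K^2$, we find
\begin{align*}
    F_e\le\|(I-\Phi_{RE})\Phi_{RL}(I-\Phi_{RE})\|_\infty
    =\|\Phi_{RL}(I-\Phi_{RE})\Phi_{RL}\|_\infty=1-\frac1{K^2}.
\end{align*}
Equation~\eqref{eq:fe} gives the bound on $\cF^*$.

\emph{Ratio.}
From $g_m+1/g_m=2(m-1)$, $g_m\ge m-1$ and $K\ge m$, we obtain
\begin{align*}
    \frac{\cF^*}{\Dw_r}\ge\frac{K-1}K\,g_m
    \ge\frac{m-1}m\Big(2(m-1)-\frac1{m-1}\Big)=2m-4+\frac1m ,
\end{align*}
which proves the last statement.
\end{proof}

It remains to check the hypothesis of Theorem~1 of Ref.~\cite{meyer}. It demands
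that every pure physical state $\psi$ satisfy
\begin{align*}
    T(\psi,\cN(\psi))\le\max_\phi\big\{T(\psi,\phi)-T(\cN(\psi),\cN(\phi))\big\}.
\end{align*}
Let $U$ act on the last $k$ qubits by cyclically permuting an eigenbasis of their
reduced state in $\psi$. Then $\ket\phi=U\ket\psi$ is orthogonal to $\ket\psi$,
and $\cN(\phi)=\cN(\psi)$. The maximum therefore equals $1$, and the hypothesis
holds.

\end{document}
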